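# CONCENTRATION OF NORMALIZED SUMS OF NONCORRELATED RANDOM VARIABLES BY A METRIC ARGUMENT

Claude

*Autonomous unpublished manuscript*

We give a short proof, with a better rate, of Bobkov's theorem that most sums of $k$ terms taken from an orthonormal system have nearly the same distribution. It uses only Chebyshev's inequality and Hoeffding's lemma.

**1. Introduction.** Consider real random variables $X_1,\ldots,X_n$ which are orthonormal in $L^2(\Omega,\mathbf P)$:

$$(1.1)\qquad \mathbf E X_iX_j=\delta_{ij},\qquad 1\le i,j\le n.$$

For $1\le k\le n$, let $\mathcal G_{n,k}$ be the set of $k$-element subsets of $\{1,\ldots,n\}$, and let $\mu$ be the uniform probability measure on it. Put

$$(1.2)\qquad S_\tau=\frac1{\sqrt k}\sum_{j\in\tau}X_j,\qquad F_\tau(x)=\mathbf P\{S_\tau\le x\},\qquad F(x)=\int F_\tau(x)\,d\mu(\tau).$$

Distribution functions will be compared in the Lévy metric,

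$$L(G,H)=\inf\{\delta>0: H(x-\delta)-\delta\le G(x)\le H(x+\delta)+\delta\ \text{ for all }x\in\mathbf R\}.$$

The main result of Bobkov [3] states that, with absolute constants $C,c>0$,

$$(1.3)\qquad \mu\{\tau:L(F_\tau,F)\ge\delta\}\le Ck^{3/4}\exp(-ck\delta^8),\qquad\delta>0.$$

We give an elementary proof of the following stronger bound.

THEOREM 1.1. *If* (1.1) *holds, then for every* $\delta>0$,

$$(1.4)\qquad \mu\{\tau:L(F_\tau,F)\ge\delta\}\le\frac4\delta\exp(-k\delta^6/8).$$

*In particular,* (1.3) *holds with* $C=4$ *and* $c=1/8$.

Results of this kind originate with Sudakov [14], who considered sums $\sum\theta_jX_j$ with $\theta$ uniform on the unit sphere. Gaussian weights were treated by von Weizsäcker [15], and Bernoulli weights by Bobkov [2]. Bobkov and Götze [5] studied indices drawn from consecutive intervals. The monograph [4] surveys the subject, and Klartag [8] gives a recent simplified treatment of spherical weights in the log-concave case.

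The proof of (1.3) in [3] establishes a modified logarithmic Sobolev inequality on $\mathcal G_{n,k}$ and bounds the discrete gradient of $\tau\mapsto\mathbf Ee^{itS_\tau}$. The resulting deviation inequality is made uniform in $t$, and then transferred to the Lévy metric by Bohman's inequality. None of these steps is needed here.

At first sight, the plain method of bounded differences is too weak for the problem. Replacing one index moves $S_\tau$ by $\sqrt{2/k}$ in $L^2$, and $k$ differences of this size give no concentration. However, by orthogonality, replacing $r$ indices moves $S_\tau$ by only $\sqrt{2r/k}$. We therefore apply the method to the distance from a set of exceptional $\tau$'s. If $F_\tau(x)$ is too large throughout a set $A$, then a random point of $\mathcal G_{n,k}$ must on average differ from every member of $A$ in a fixed proportion of its indices. Such a set is exponentially small. The underlying principle, that concentration of measure applies to uniformly continuous maps as well as to Lipschitz ones, is classical; see [9, 12].

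The central limit theorem of [3] also has a short proof. Given a random variable $R\ge0$, write $\Phi_R$ for the distribution function of $R\zeta$, where $\zeta$ is standard normal and independent of $R$.

THEOREM 1.2. *Let* $(X_j)_{j\ge1}$ *be an orthonormal sequence with* $\sup_j\mathbf E|X_j|^3<\infty$, *such that* $(X_1^2+\cdots+X_n^2)/n\to R^2$ *in distribution. There are numbers* $\varepsilon_{n,k}$, *tending to zero as* $k\to\infty$ *and* $k/n\to0$, *such that for every* $\delta>0$,

$$\mu\{\tau:L(F_\tau,\Phi_R)\ge\delta+\varepsilon_{n,k}\}\le\frac4\delta\exp(-k\delta^6/8).$$

This contains Theorems 1.2 and 5.2 of [3], the former being the case $R=1$. The assumption $\mathbf EX_j=0$ made there is not required.

Section 2 recalls, with proof, the one fact about $\mu$ that we use. Theorem 1.1 is derived in Section 3. Section 4 is needed only for Theorem 1.2.

**2. Distance to a subset of the slice.** Equip $\mathcal G_{n,k}$ with the metric $\rho(\tau,\sigma)=\frac12\operatorname{card}(\tau\triangle\sigma)$, and write $\rho(\sigma,A)=\min_{\tau\in A}\rho(\tau,\sigma)$. The next lemma is a standard instance of Maurey's martingale method [10]; see also [9, 11], and [13] for refinements.

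LEMMA 2.1. *If* $A\subset\mathcal G_{n,k}$ *is nonempty and* $m=\int\rho(\sigma,A)\,d\mu(\sigma)$, *then*

$$\mu(A)\le\exp(-2m^2/k).$$

PROOF. Hoeffding's lemma [7] says that $\mathbf Ee^{t\xi}\le\exp(t\mathbf E\xi+t^2/8)$ whenever $\xi$ takes values in an interval of length 1. (The second derivative of $\log\mathbf Ee^{t\xi}$ is the variance of a distribution on that interval, so it is at most $1/4$.) We show by induction on $k$ that every 1-Lipschitz function $u$ on $\mathcal G_{n,k}$ satisfies

$$(2.1)\qquad \int e^{tu}\,d\mu\le\exp\Big(t\int u\,d\mu+\frac{kt^2}8\Big),\qquad t\in\mathbf R.$$

For $k=0$ the space is a single point. For $k\ge1$, let $\mu_i$ be the uniform measure on $\{\tau:i\in\tau\}$, which is an isometric copy of $\mathcal G_{n-1,k-1}$, and put $a_i=\int u\,d\mu_i$. Then $\mu=\frac1n\sum_i\mu_i$. The transposition of $i$ and $j$ carries $\mu_i$ to $\mu_j$ and moves each $\tau$ by at most 1, so $|a_i-a_j|\le1$. By the induction hypothesis and Hoeffding's lemma,

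$$\int e^{tu}\,d\mu\le e^{(k-1)t^2/8}\,\frac1n\sum_{i=1}^ne^{ta_i}\le e^{kt^2/8}\exp\Big(\frac tn\sum_{i=1}^na_i\Big),$$

which is (2.1).

Now take $u=-\rho(\cdot,A)$. As $u$ vanishes on $A$, (2.1) gives $\mu(A)\le\exp(-tm+kt^2/8)$. Choose $t=4m/k$. $\square$

**3. Deriving Theorem 1.1.** By (1.1), $\mathbf E(S_\tau-S_\sigma)^2=2\rho(\tau,\sigma)/k$. If $S_\tau\le x$, then either $S_\sigma\le x+\delta$ or $|S_\tau-S_\sigma|>\delta$. Hence, by Chebyshev's inequality,

$$(3.1)\qquad F_\tau(x)\le F_\sigma(x+\delta)+\frac{2\rho(\tau,\sigma)}{k\delta^2},\qquad x\in\mathbf R,\ \delta>0.$$

This is the only property of the $X_j$ that enters the proof. We first treat a single point $x$.

LEMMA 3.1. *For* $x\in\mathbf R$ *and* $\delta,\varepsilon>0$, *each of the sets*

$$A=\{\tau:F_\tau(x)\ge F(x+\delta)+\varepsilon\},\qquad B=\{\tau:F_\tau(x)\le F(x-\delta)-\varepsilon\}$$

*has* $\mu$-*measure at most* $\exp(-k\delta^4\varepsilon^2/2)$.

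PROOF. Suppose $A$ is nonempty. Given any $\sigma$, apply (3.1) with $\tau$ a point of $A$ nearest to $\sigma$:

$$F(x+\delta)+\varepsilon\le F_\sigma(x+\delta)+\frac{2\rho(\sigma,A)}{k\delta^2}.$$

When we average over $\sigma$, the terms $F(x+\delta)$ cancel, leaving $\int\rho(\sigma,A)\,d\mu(\sigma)\ge k\delta^2\varepsilon/2$. Lemma 2.1 gives the bound for $A$.

If $B$ is nonempty, use (3.1) at $x-\delta$, with $\tau$ and $\sigma$ interchanged, to get

$$F_\sigma(x-\delta)\le F(x-\delta)-\varepsilon+\frac{2\rho(\sigma,B)}{k\delta^2}.$$

Average over $\sigma$ and apply Lemma 2.1 again. $\square$

PROOF OF THEOREM 1.1. Put $\varepsilon=\delta/2$. For integers $1\le j\le1/\varepsilon$, define

$$\begin{aligned}
A_j&=\{\tau: F(x+\delta)\le(j-1)\varepsilon\ \text{ and }\ F_\tau(x)\ge j\varepsilon\ \text{ for some }x\},\\
B_j&=\{\tau: F_\tau(x)\le(j-1)\varepsilon\ \text{ and }\ F(x-\delta)\ge j\varepsilon\ \text{ for some }x\}.
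\end{aligned}$$

If $L(F_\tau,F)>\delta$, then for some $x$ either $F_\tau(x)-F(x+\delta)$ or $F(x-\delta)-F_\tau(x)$ exceeds $2\varepsilon$. A subinterval of $[0,1]$ of length greater than $2\varepsilon$ contains one of the intervals $[(j-1)\varepsilon,j\varepsilon]$. So $\tau$ belongs to some $A_j$ or $B_j$.

If $A_j$ is nonempty, choose a point $x$ as in the definition for each of its finitely many members. Since every $F_\tau$ is nondecreasing, the largest of these points serves for all $\tau\in A_j$. Likewise, the smallest of the points chosen for $B_j$ serves for all of $B_j$. Thus Lemma 3.1 applies to each of these sets, and there are at most $4/\delta$ of them. It follows that

$$\mu\{\tau:L(F_\tau,F)>\delta\}\le\frac4\delta\exp(-k\delta^6/8).$$

Applying this with $\delta'<\delta$ and letting $\delta'\uparrow\delta$ gives (1.4).

To deduce (1.3), we may assume $\delta\le1$, because $L\le1$. If $k\delta^8\le1$, the bound $4k^{3/4}\exp(-k\delta^8/8)$ exceeds 1. Otherwise $1/\delta\le k^{1/8}$ and $\delta^6\ge\delta^8$, so (1.4) implies (1.3). $\square$

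**4. The average distribution and Theorem 1.2.** It remains to approximate $F$. As in [3], we pass from sampling without replacement to sampling with replacement. There this step rests on an inequality for elementary symmetric polynomials. We use an $L^2$ coupling instead, in the spirit of Hájek [6] (see also [1] for couplings of the two sampling schemes).

Let $f$ be the characteristic function of $F$, and put

$$\overline X=\frac1n\sum_{j=1}^nX_j,\qquad V=\frac1n\sum_{j=1}^nX_j^2,\qquad M=\frac1n\sum_{j=1}^n|X_j|^3.$$

LEMMA 4.1. *Under* (1.1), *for all* $t\in\mathbf R$,

$$\big|f(t)-\mathbf Ee^{-t^2V/2}\big|\le2|t|\sqrt{\frac kn}+\frac{|t|^3\,\mathbf EM}{\sqrt k}.$$

PROOF. Independently of the $X_j$, draw independent uniform indices $I_1,\ldots,I_k$ from $\{1,\ldots,n\}$, and then draw $\tau$ uniformly among the $k$-element sets containing them. The law of $\tau$ is invariant under permutations of $\{1,\ldots,n\}$. It is therefore $\mu$, and the randomized sum $S_\tau$ has distribution function $F$.

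Let $T=(X_{I_1}+\cdots+X_{I_k})/\sqrt k$, and let $N_j$ be the number of times $j$ is drawn. Then $\sqrt k\,(T-S_\tau)=\sum_{j\in\tau}(N_j-1)X_j$. Using (1.1) and $\sum_{j\in\tau}N_j=\operatorname{card}\tau=k$, we find

$$k\,\mathbf E(T-S_\tau)^2=\mathbf E\sum_{j\in\tau}(N_j-1)^2=\mathbf E\sum_{j=1}^nN_j(N_j-1)=\frac{k(k-1)}n.$$

Consequently,

$$(4.1)\qquad |f(t)-\mathbf Ee^{itT}|\le|t|\sqrt{k/n}.$$

Conditioning on the $X_j$ gives $\mathbf Ee^{itT}=\mathbf Ez^k$, where $z=\frac1n\sum_je^{itX_j/\sqrt k}$. Put $s=t^2V/(2k)$. By Taylor's formula and the inequality $V^{3/2}\le M$,

$$|z-1+s|\le\frac{|t\overline X|}{\sqrt k}+\frac{|t|^3M}{6k^{3/2}},\qquad |e^{-s}-1+s|\le\min(s,s^2)\le s^{3/2}\le\frac{|t|^3M}{2k^{3/2}}.$$

Both $z$ and $e^{-s}$ lie in the closed unit disc, so

$$|z^k-e^{-t^2V/2}|\le k|z-e^{-s}|\le|t|\sqrt k\,|\overline X|+\frac{|t|^3M}{\sqrt k}.$$

Take expectations, note that $\mathbf E|\overline X|\le n^{-1/2}$ by (1.1), and add (4.1). $\square$

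PROOF OF THEOREM 1.2. Let $k\to\infty$ and $k/n\to0$. Since $\mathbf EM$ stays bounded and $V\to R^2$ in distribution, Lemma 4.1 shows that $f(t)\to\mathbf Ee^{-t^2R^2/2}$ for every $t$. The limit is the characteristic function of $\Phi_R$. By the continuity theorem, and because $L$ metrizes weak convergence, $\varepsilon_{n,k}:=L(F,\Phi_R)\to0$. The assertion now follows from Theorem 1.1 and the triangle inequality. $\square$
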